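\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\pos}{\operatorname{pos}}

\title{Updating Topological Persistence in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two consecutive simplices in a filtration of size $m$ are transposed, the
vineyard algorithm of Cohen-Steiner, Edelsbrunner, and Morozov (2006) updates
the persistence pairs in $O(m)$ time. We improve this bound by a polynomial
factor, for all simplicial complexes, in all dimensions, and over every field.

We give an always correct data structure that handles a transposition in
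$\Ot(m^{1/(4-\omega)})$ expected amortized time, where $\omega$ is an exponent
for matrix multiplication. This is $O(m^{0.572})$ with current bounds. It also
inserts or deletes a simplex anywhere in the filtration in $O(m^{1.572})$
amortized time. If the transpositions are known in advance, a deterministic
algorithm handles $T$ of them in $\Ot(m^\omega+Tm^{\omega-2})$ time. Both
algorithms work with short segments of simplex annotations, which they transfer
across many transpositions at once.

As an application, the entire vineyard of a straight-line homotopy can be
computed in matrix multiplication time, up to logarithmic factors. The previous
bound was cubic.
\end{abstract}

\section{Introduction}

Data that vary with time or with a parameter lead to the following problem. We
know the persistence diagram~\cite{ELZ02} of a filtration with $m$ simplices,
and the filtration changes slightly. How fast can we find the new diagram? The
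basic change is the \emph{transposition} of two consecutive simplices.
Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM06} handle it in $O(m)$ time.
The resulting family of diagrams is called a \emph{vineyard}. A straight-line
homotopy between two functions can cause $\Theta(m^2)$ transpositions, so their
bound for its vineyard is $O(m^3)$.

A transposition affects at most two persistence pairs, and it is natural to ask
whether linear time is needed. Sublinear updates are known for special inputs,
such as graphs~\cite{DHP23} and time series~\cite{CEHO24}. For general
complexes, later work moves a simplex over a long distance~\cite{BDW10,PP24},
reuses an old matrix reduction~\cite{LN24}, removes simplices~\cite{GL23}, or
treats zigzag filtrations~\cite{DH24}. To our knowledge, the best general bounds
have remained $O(m)$ for a transposition, $O(m^2)$ for an insertion or deletion
at an arbitrary place, and $O(m^3)$ for the vineyard of a straight-line
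homotopy. A single diagram, in contrast, can be computed in $O(m^\omega)$
time~\cite{MMS11}.

Our main result, developed in Sections~\ref{sec:ann}--\ref{sec:just} and stated
for filtrations in Theorems~\ref{thm:dynamic} and~\ref{thm:vineyard}, improves
these bounds as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & previous & this paper & numerically\\ \hline
transposition & $O(m)$ & $\Ot(m^{1/(4-\omega)})$ & $O(m^{0.572})$\\
transposition known in advance & $O(m)$ & $\Ot(m^{\omega-2})$ & $O(m^{0.251})$\\
insertion or deletion anywhere & $O(m^2)$ & $\Ot(m^{1+1/(4-\omega)})$ & $O(m^{1.572})$\\
vineyard of a straight-line homotopy & $O(m^3)$ & $\Ot(m^{\omega})$ & $O(m^{2.251})$
\end{tabular}
\end{center}
The first three new bounds are amortized, after $\Ot(m^\omega)$ preprocessing.
The first holds in expectation, and the others need no randomness. The answers
are always exact. Every $\omega<3$ gives an improvement in all four rows.

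We borrow the language of Dey, Fan, and Wang~\cite{DFW14} for computing
persistence under simplicial maps. They represent a time-stamped basis by
\emph{annotations}~\cite{BCCDW12}, that is, by coordinate vectors attached to
the simplices. The effect of an elementary operation is read from the
annotations of the few simplices involved, and the operation is carried out by
transferring annotations. We use similar coordinates for chains. A transposition is then
decided by $O(1)$ annotation entries, although it may change the annotations of
$\Theta(m)$ simplices.

Two observations let us postpone those changes. First, a simplex that stays in
an interval of positions needs only the part of its annotation in that interval.
This part can be updated without knowing the rest, provided that we correct for
the simplices that cross the ends of the interval
(Proposition~\ref{prop:transfer}). Second, a transposition exchanges two rows
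and two columns of the boundary matrix, and the pairs do not depend on the order
in which such exchanges were made. We may therefore rewrite a part of the
history so that all its row exchanges come first. The change of basis then splits
into two factors, each a hierarchy of low-rank blocks, to which fast matrix
multiplication applies.

We use several standard tools. Postponing updates for fast matrix multiplication
is the method of dynamic matrix inversion~\cite{San04}, including its version
with lookahead~\cite{SM10}. Hierarchies of low-rank blocks go back to
Hackbusch~\cite{Hac99}. We merge histories with the logarithmic method of Bentley
and Saxe~\cite{BS80}, and we shift a dyadic partition at random as
in~\cite{Aro98}. The rule for a single exchange is that of~\cite{CEM06} in
different coordinates.

Finally, Section~\ref{sec:app} gives the applications. Besides those in the
table, we preprocess a two-parameter filtration for barcode queries along lines
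in $O(m^{4.251})$ time. The algorithm of Lesnick and Wright~\cite{LW15} has the
worst-case bound $O(m^5)$.

Coefficients lie in a fixed field $\F$, and field operations have unit cost. We
fix $2<\omega\le3$ such that $n\times n$ matrices can be multiplied with
$O(n^\omega)$ operations. Every $\omega\in(9/4,3]$ qualifies, by~\cite{OAI26}
over $\mathbb{C}$ and by~\cite[Theorem~1.1]{ABZ26} over every field. We use this
only for the numerical exponents. The notation $\Ot$ hides polylogarithmic
factors, and $[n]=\{1,\dots,n\}$.

\section{Preliminaries and transpositions}
\label{sec:prelim}

\begin{definition}
A \emph{filtration} of a simplicial complex $K$ is an ordering
$\sigma_1,\dots,\sigma_m$ of its simplices in which faces precede cofaces. We
write $K_i=\{\sigma_1,\dots,\sigma_i\}$. A \emph{transposition} exchanges
$\sigma_p$ and $\sigma_{p+1}$, where $\sigma_p$ is not a face of $\sigma_{p+1}$.
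\end{definition}

The persistence pairs $(\sigma_i,\sigma_j)$ give the finite bars of the barcode,
and the unpaired simplices give the infinite bars. We need only the following
description of the pairs.

\begin{proposition}[\cite{CEM06}]
\label{prop:pairs}
Let $r(i,j)$ be the rank of the submatrix of the boundary matrix with rows
$i+1,\dots,m$ and columns $1,\dots,j$. Then $(\sigma_i,\sigma_j)$ is a
persistence pair if and only if
\[
r(i-1,j)-r(i,j)-r(i-1,j-1)+r(i,j-1)=1 .
\]
\end{proposition}

\subsection{Two ordered bases}

Let $A$ and $B$ be two ordered bases of $\F^n$. We call them the \emph{sides},
and we call their vectors \emph{elements}. The position of an element $y$ on its
side is $\pos(y)$. For a side $S$, let $S_i$ be the span of its first $i$
elements.

\begin{definition}
A \emph{frame} is a basis $E$ of $\F^n$ with two bijections
$\nu_A,\nu_B:E\to[n]$, called \emph{time stamps}, such that $S_i$ is spanned by
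$\{e\in E:\nu_S(e)\le i\}$ for both sides $S$ and all $i$. Its \emph{pairing} is
$\{(\nu_A(e),\nu_B(e)):e\in E\}$.
\end{definition}

Every frame satisfies
\begin{equation}
\label{eq:dim}
\dim(A_i\cap B_j)=|\{e\in E:\nu_A(e)\le i,\ \nu_B(e)\le j\}| .
\end{equation}
Taking differences in $i$ and in $j$ shows that \emph{all frames have the same
pairing}. Frames exist by the Bruhat decomposition; see
Proposition~\ref{prop:init}.

\begin{definition}
The \emph{step} at $p$ on a side exchanges its elements in positions $p$ and
$p+1$. These two elements are said to \emph{move}. A \emph{run} is a sequence of
steps that are all on the same side. The other side is the \emph{resting} side.
\end{definition}

\subsection{Simulating a filtration}

Let $\Lambda\supseteq K$ be a finite set, and regard chains of $K$ as vectors in
$\F^\Lambda$.

\begin{proposition}
\label{prop:sim}
Let $A$ and $B$ be ordered bases of $\F^\Lambda\oplus\F^\Lambda$. Suppose that
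$A$ begins with all $(0,\sigma)$, $\sigma\in\Lambda$, followed by
$(\sigma_1,0),\dots,(\sigma_m,0)$, and that $B$ begins with
$(\partial\sigma_1,\sigma_1),\dots,(\partial\sigma_m,\sigma_m)$. For
$i,j\in[m]$, the pair $(\sigma_i,\sigma_j)$ is a persistence pair if and only if
$(|\Lambda|+i,j)$ belongs to the pairing.
\end{proposition}
\begin{proof}
For $0\le i,j\le m$, the space $A_{|\Lambda|+i}\cap B_j$ consists of the vectors
$(\partial c,c)$ with $c$ supported in $K_j$ and $\partial c$ supported in $K_i$.
Its dimension is $j-r(i,j)$. Take differences in $i$ and $j$, and
compare~\eqref{eq:dim} with Proposition~\ref{prop:pairs}.
\end{proof}

For a fixed complex we take $\Lambda=K$ and complete $B$ with the vectors
$(\sigma,0)$. A transposition is then one step on each side. It thus suffices to
maintain the pairing under steps.

\subsection{Weights of steps}
\label{sec:weights}

Let $n_0$ be the original dimension and let $N$ be the least power of two with
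$N\ge n_0$. Choose a \emph{shift} $\theta\in\{0,\dots,N-1\}$. We enlarge the
dimension to $n=2N$ by adding new basis vectors to both sides, $\theta$ of them
at the front and the others at the end. This shifts the original steps and the
original pairing by $\theta$. The new elements never move.

\begin{definition}
A \emph{cell} of level $\ell$ is an interval
$\{k2^\ell+1,\dots,(k+1)2^\ell\}\subseteq[n]$ with $k$ an integer. The
\emph{window} of the step at $p$ is the smallest cell containing $p$ and $p+1$.
The \emph{weight} of a step is the size of its window, and the weight of a
sequence is the sum of the weights of its steps. If $y$ moves in a sequence, its
\emph{home} $H_y$ is the largest window of a step that moves it.
\end{definition}

\begin{claim}
\label{claim:home}
Each moving element stays in its home throughout the sequence. If the sequence
has weight $w$, then $\sum_y|H_y|\le2w$.
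\end{claim}
\begin{proof}
Two cells are nested or disjoint. The element $y$ is in $H_y$ at some time. A
step taking it into or out of $H_y$ would have a window that strictly contains
$H_y$, which is impossible. In particular the home is unique. The bound holds
because a step moves two elements.
\end{proof}

The next proposition is proved in Appendix~\ref{app}.

\begin{proposition}
\label{prop:shift}
For a uniformly random shift, each fixed step of the original sides has expected
weight at most $2\log_2n$. For every shift, moving one element monotonically to
another position has weight at most $n\log_2n$.
\end{proposition}

\section{Annotations}
\label{sec:ann}

\begin{definition}
Fix a frame and a side $S$. The \emph{annotation} of an element $y$ of $S$ is its
coordinate vector in the frame: $R[i,y]$ is the coefficient in $y$ of the frame
vector $e$ with $\nu_S(e)=i$. The rows of the matrix $R$ are indexed by $[n]$ and
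its columns by the elements of $S$. Put $C=R^{-1}$. For a cell $J$ containing
$\pos(y)$, the \emph{segment} $(y,J)$ consists of the column vector $R[J,y]$ and
the row vector $C[y,J]$. Its \emph{length} is $|J|$.
\end{definition}

Each side has its own matrices $R$ and $C$. By the definition of a frame,
\begin{equation}
\label{eq:tri}
R[i,y]=0\ \text{ for } i>\pos(y),\qquad R[\pos(y),y]\ne0,\qquad
C[y,i]=0\ \text{ for } i<\pos(y).
\end{equation}
Hence only the indices with $\pos(z)\le i\le\pos(y)$ contribute to
$\sum_iC[z,i]R[i,y]=\delta_{zy}$. It follows that
\begin{equation}
\label{eq:local}
C[z,J]\,R[J,y]=\delta_{zy}\qquad\text{whenever }\pos(y),\pos(z)\in J .
\end{equation}
The initial annotations come from a known matrix factorization
(Appendix~\ref{app}).

\begin{proposition}
\label{prop:init}
A frame, the pairing, and the matrices $R$ and $C$ of both sides can be computed
deterministically in $O(n^\omega)$ time.
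\end{proposition}

\subsection{A single step}
\label{sec:step}

Consider the step at $p$ on a side $S$. Let $y$ be the element in position $p+1$,
and let $e$ and $e'$ be the frame vectors with $\nu_S(e)=p$ and $\nu_S(e')=p+1$.
Put
\[
a=R[p,y],\qquad b=R[p+1,y]\ne0,\qquad f=ae+be' .
\]
The only subspace that changes is $S_p$, which becomes $S_{p-1}+\F f$. We update
the frame as follows.

\medskip\noindent
Case (i): $a=0$, or $e$ has a smaller time stamp than $e'$ on the resting side.
Replace $e'$ by $f$, keeping its time stamp on the resting side. Set $\nu_S(f)=p$
and $\nu_S(e)=p+1$. In the pairing, the positions $p$ and $p+1$ of $S$ exchange
their partners.

\medskip\noindent
Case (ii): $a\ne0$, and $e'$ has a smaller time stamp than $e$ on the resting
side. Replace $e$ by $f$, keeping both time stamps. The pairing does not change.

\medskip
In both cases a frame vector is rescaled, and a multiple of a vector that is
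older on the resting side is possibly added to it. So the subspaces of the
resting side are preserved. On side $S$, the vector $f$ has time stamp $p$, and
together with the retained vector it spans the same plane as $e$ and $e'$. The
result is therefore a frame for the new orders.

On side $S$ we get $R'=gR$ and $C'=Cg^{-1}$. The matrix $g^{-1}$ is the identity
except in rows and columns $p$ and $p+1$, where it equals
\[
\begin{pmatrix}a&1\\ b&0\end{pmatrix}\text{ in Case (i)},\qquad
\begin{pmatrix}a&0\\ b&1\end{pmatrix}\text{ in Case (ii)}.
\]
Thus the pairing and the segment of $y$ on the window determine the case and the
matrix $g$.

\subsection{Annotation transfer}

Now consider a run, performed by this rule from some frame. Fix either side. Let
$R,C$ be its matrices before the run and $R',C'$ those after it. Put
\[
\Gamma=R'C,\qquad\text{so that}\qquad R'=\Gamma R,\qquad \Gamma^{-1}=RC' .
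\]
The vector $R'[J,y]$ depends on entries of $R[\cdot,y]$ outside $J$. We show that
their contribution can be recovered from the segments of elements with larger
homes. Let $Z_\ell$ be the set of moving elements $z$ of this side with
$|H_z|>2^\ell$, and define
\[
\Phi_\ell=\Gamma-\sum_{z\in Z_\ell}R'[H_z,z]\,C[z,H_z],\qquad
\Psi_\ell=\Gamma^{-1}-\sum_{z\in Z_\ell}R[H_z,z]\,C'[z,H_z].
\]
Each summand is a matrix on $H_z\times H_z$, extended by zeros. On the resting
side the sums are empty.

\begin{proposition}
\label{prop:transfer}
Let $J$ be a cell of level $\ell$, and let $y$ stay in $J$ throughout the run.
Then
\[
R'[J,y]=\Phi_\ell[J,J]\,R[J,y],\qquad C'[y,J]=C[y,J]\,\Psi_\ell[J,J].
\]
\end{proposition}
\begin{proof}
We have $\Gamma[J,J]=\sum_zR'[J,z]\,C[z,J]$, summed over all elements of the
side. In $\Phi_\ell[J,J]$ exactly the terms with $H_z\supsetneq J$ are
subtracted. Every other element $z$ does not move, or has its home inside $J$, or
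has its home disjoint from $J$. By Claim~\ref{claim:home}, it stays in $J$, stays
to the left of $J$, or stays to the right of $J$. By~\eqref{eq:tri}, we have
$R'[J,z]=0$ if it stays to the left, and $C[z,J]=0$ if it stays to the right. The
same reasoning applies to $\Psi_\ell$. Therefore
\[
\Phi_\ell[J,J]=\sum_{z\text{ stays in }J}R'[J,z]\,C[z,J],\qquad
\Psi_\ell[J,J]=\sum_{z\text{ stays in }J}R[J,z]\,C'[z,J].
\]
Both identities now follow from~\eqref{eq:local}.
\end{proof}

Applying these identities is called \emph{transferring} the segment $(y,J)$
across the run. We next describe a small representation of the matrices involved.

\begin{definition}
The \emph{digest} of a run consists of:
\begin{enumerate}
\item the changes it makes to the orders and to the pairing;
\item the homes of the moving elements $z$, and the segments $(z,H_z)$ before and
after the run;
\item for the moving side, an expression $\Gamma=I+\sum_HU_HV_H$ and one of the
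same form for $\Gamma^{-1}$. Here $H$ ranges over the windows of the steps,
$U_HV_H$ is supported on $H\times H$, and $U_H$ and $V_H^{\mathsf T}$ are
$|H|\times2c_H$ matrices, where $c_H$ is the number of steps with window $H$.
\end{enumerate}
\end{definition}

Section~\ref{sec:digest} constructs the expressions in item~3. The digest of a
run of weight $w$ has size $O(w)$, by Claim~\ref{claim:home} and because
$\sum_Hc_H|H|=w$.

\begin{definition}
A \emph{layer} is a sum of blocks $UV$, each supported on a set of rows and a set
of columns, where the row sets are pairwise disjoint and so are the column sets.
Its \emph{size} is the total number of entries in the factors $U$ and $V$.
\end{definition}

\begin{claim}
\label{claim:layers}
For a run of weight $w$ and for either side, there are $O(\log n)$ layers of
total size $O(w)$ such that each $\Phi_\ell$ and each $\Psi_\ell$ is a
permutation matrix plus a sum of some of these layers. The permutations move
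$O(w)$ indices. All of this is obtained in $\Ot(w)$ time from the digest and the
pairing at the end of the run.
\end{claim}
\begin{proof}
On the moving side the permutation is the identity. The blocks $U_HV_H$ whose
windows have a given level form a layer. The correction terms whose elements have
the same home form one block, and the homes of a given level again give a layer.

For the resting side, let $\Pi$ and $\Pi'$ be the permutation matrices that
convert its time stamps into those of the moving side, before and after the run.
If $\Gamma=I+X$ on the moving side, then the corresponding matrix on the resting
side is
\[
\Pi'^{-1}\Gamma\Pi=\Pi'^{-1}\Pi+\Pi'^{-1}X\Pi .
\]
Renaming the rows and the columns of a layer gives a layer. Each step changes at
most two pairs, so $\Pi'^{-1}\Pi$ moves $O(w)$ indices. The inverse is treated in
the same way.
\end{proof}

We store these layers and permutations with the digest.

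\section{Algorithm}
\label{sec:alg}

The current orders and the current pairing are kept in arrays. We log their
changes, so that a sequence of steps can be undone in time proportional to its
length. The frame is known only through segments. This section describes the
procedures, and Section~\ref{sec:just} analyzes them.

\subsection{Digesting a run}
\label{sec:digest}

The input is a run together with the initial segments $(y,H_y)$ of its moving
elements. The output is its digest. For a single step we apply
Section~\ref{sec:step}. The matrices $g-I$ and $g^{-1}-I$ vanish outside two rows
and two columns of the window, so each has the form required in item~3.

A longer run is split into two halves whose numbers of steps differ by at most
one. The home of an element in a half is contained in its home in the whole run.
For the first half, and then for the second, we do the following.
\begin{enumerate}
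\item Restrict the current segments to the homes in this half, and digest the
half recursively.
\item Transfer all the segments $(y,H_y)$ of the whole run across this half.
\end{enumerate}
This gives items 1 and 2 of the digest.

For item 3, let $\Gamma_1=I+Y$ and $\Gamma_2=I+X$ be the matrices of the two
halves, with $X=\sum_HU_HV_H$ and $Y=\sum_HU'_HV'_H$. Let $Y_{\subseteq H}$ be
the sum of the blocks of $Y$ whose windows are contained in $H$, and define
$X_{\subsetneq H}$ similarly. Two blocks have product zero unless their windows
are nested. Hence
\begin{equation}
\label{eq:prod}
\Gamma_2\Gamma_1=I+\sum_HU_H\,\bigl(V_H+V_HY_{\subseteq H}\bigr)
+\sum_H\bigl(U'_H+X_{\subsetneq H}U'_H\bigr)\,V'_H .
\end{equation}
Each bracket is supported on $H$ and has the same shape as the factor it
replaces. We compute the brackets and concatenate the factors that belong to the
same window. The product $\Gamma_1^{-1}\Gamma_2^{-1}$ is formed by the same
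formula.

\subsection{Steps known in advance}
\label{sec:offline}

The input is a sequence $\Sigma$ of steps on both sides, together with the
segments $(y,H_y)$ of its moving elements in some frame for the initial orders.
We report the change of the pairing at each step. For a single step we apply
Section~\ref{sec:step}. Otherwise we split $\Sigma$ into halves $\Sigma_1$ and
$\Sigma_2$ and proceed as follows.
\begin{enumerate}
\item Process $\Sigma_1$ recursively, using restricted copies of the segments.
Then undo its changes to the orders and the pairing.
\item Digest the run formed by the steps of $\Sigma_1$ on side $A$. Transfer all
input segments, of both sides, across this run.
\item Do the same for the run formed by the steps of $\Sigma_1$ on side $B$.
\item Process $\Sigma_2$ recursively, using restrictions of the transferred
segments.
\end{enumerate}
Nothing is reported in stages 2 and 3. Their purpose is to provide segments for
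stage~4.

\subsection{Steps given online}
\label{sec:online}

Put $t=\lceil n^{1/(4-\omega)}\rceil$. At the start, and after every $n^2$ steps,
we \emph{restart} by applying Proposition~\ref{prop:init}. The $k$ steps since
the last restart are divided into consecutive \emph{epochs}. Their lengths are
the powers of two in the binary expansion of $k$, in decreasing order. Each epoch
is rewritten as its run on $A$ followed by its run on $B$, omitting a run if it
is empty.

We store the digests of these $O(\log n)$ runs. Each run starts from the frame
left by the previous one. These frames are the \emph{checkpoints}. Checkpoint $0$
is the frame of the restart, where all matrices are explicit, and checkpoint $j$
is the frame after the $j$th run.

\begin{definition}
Fix a digest and a side. To \emph{restrict} a layer to a cell $J$, keep in each
block $UV$ only the rows of $U$ and the columns of $V$ indexed by $J$. The
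\emph{load} $\lambda(J)$ is the total size of the restrictions to $J$ of the
layers in Claim~\ref{claim:layers}. The cell is \emph{heavy} if
$\lambda(J)>t|J|$, and \emph{light} otherwise.
\end{definition}

With each digest we store its nonempty restrictions. For each heavy cell $J$ we
also store a \emph{table} of the $|J|$ segments $(y,J)$ at the end of the run.

\paragraph{Requesting a segment.}
Suppose that we want the segment $(y,J)$ at checkpoint $j$. It is directly
available if $j=0$, if $J$ has a table at checkpoint $j$, or if $y$ has a home
containing $J$ in run $j$. Otherwise $y$ does not move in run $j$, or its home is
strictly contained in $J$. So it stays in $J$ throughout that run. We then
request $(y,J)$ at checkpoint $j-1$ and transfer it across run $j$.

\paragraph{Performing a step.}
When the $k$th step arrives, let $2^i$ be the largest power of two dividing $k$.
The preceding $2^i-1$ steps form the last $i$ epochs. We discard their digests
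and tables and undo their changes. The last $2^i$ steps form a new epoch. For
each of its runs in turn:
\begin{enumerate}
\item request the segments $(y,H_y)$ of the moving elements at the last
checkpoint;
\item digest the run, and compute the restrictions and the loads;
\item for each heavy cell $J$, request all $|J|$ segments of its table together,
so that the transfers across any one run are done as a single batch.
\end{enumerate}
The arrays then hold the orders and the pairing after step $k$.

\subsection{Editing an element}
\label{sec:edit}

One more operation is needed to insert simplices that were not known at the last
restart. Let $y$ be an element that has not moved since that restart, and let
$z_1,\dots,z_d$ precede it on its side. An \emph{edit} replaces $y$ by
$y+\sum_hc_hz_h$ for given scalars $c_h$.

At every checkpoint we first request the segments of $y,z_1,\dots,z_d$ on the
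cell $[n]$. We then compute
\begin{equation}
\label{eq:edit}
R[\cdot,y]\leftarrow R[\cdot,y]+\sum_hc_hR[\cdot,z_h],\qquad
C[z_h,\cdot]\leftarrow C[z_h,\cdot]-c_hC[y,\cdot].
\end{equation}
Finally we overwrite all stored segments of these $d+1$ elements, including their
copies in the layers and restrictions.

\section{Justification}
\label{sec:just}

We first bound the cost of applying a layer. The bounds for the procedures of
Section~\ref{sec:alg} then follow in order. All statements about column vectors
also hold for row vectors, by transposition.

\begin{claim}
\label{claim:triple}
Let $U$, $V$, and $M$ have shapes $a'\times c$, $c\times a$, and $a\times k$.
Then $UVM$ can be computed in $O\bigl((a+a')(c+k)\mu^{\omega-2}\bigr)$ time,
where $\mu=\min\{\max(a,a'),c,k\}$.
\end{claim}
\begin{proof}
Pad with zeros so that $a=a'$. By cutting into squares, a product with dimensions
$p,q,r$ costs $O(pqr\min(p,q,r)^{\omega-3})$. If $\mu=\min(c,k)$, compute
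$U(VM)$ at cost $O(ack\mu^{\omega-3})=O(a\max(c,k)\mu^{\omega-2})$. If $\mu=a$,
compute $(UV)M$ at cost $O((c+k)a^{\omega-1})$.
\end{proof}

\begin{proposition}
\label{prop:batch}
Let $X$ be a layer of size $s$.
\begin{enumerate}
\item[(i)] Suppose that we are given vectors of total length $s'$, each on a cell
of one fixed level. The products $X[J,J]\,x$, for each given vector $x$ and its
cell $J$, can be computed in $\Ot((s+s')n^{\omega-2})$ total time.
\item[(ii)] Suppose that the restriction of $X$ to a cell $J$ is given and has
size $\lambda$. Then $X[J,J]$ can be applied to at most $|J|$ vectors in
$\Ot\bigl((t|J|+\lambda)\,t\bigr)$ time.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a block with inner dimension $c$ and a cell $J$ that carries $k$
vectors. Let $a'$ and $a$ be the numbers of rows and of columns of the block that
lie in $J$. The contribution of this block to the products on $J$ is a triple
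product as in Claim~\ref{claim:triple}.

(i) The nonempty intersections of blocks with cells are found by sorting indices.
We have $\mu\le n$. The cells are disjoint, so the sum of $(a+a')c$ over all
pairs of a block and a cell is at most $s$. The blocks have disjoint row sets and
disjoint column sets, so the sum of $(a+a')k$ is at most $2s'$. Summing the bound
of Claim~\ref{claim:triple} proves (i).

(ii) Split the inner dimension of each block into $\lceil c/t\rceil$ groups of
size at most $t$. Since $t,k\le n$, one group costs $O((a+a')nt^{\omega-2})$. The
sum of $(a+a')(1+c/t)$ over all blocks is at most $2|J|+\lambda/t$. The total
cost is thus $O((t|J|+\lambda)nt^{\omega-3})$. Finally $nt^{\omega-3}\le t$ by
the choice of $t$.
\end{proof}

\begin{proposition}
\label{prop:digest}
Consider a run of weight $w$ with at most $n^2$ steps.
\begin{enumerate}
\item[(i)] Given its digest, segments $(y,J)$ of total length $s$, with each $y$
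staying in its $J$, can be transferred across it in $\Ot((w+s)n^{\omega-2})$
time.
\item[(ii)] The procedure of Section~\ref{sec:digest} computes its digest in
$\Ot(wn^{\omega-2})$ time.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Group the segments by side and level, and use
Proposition~\ref{prop:transfer} and Claim~\ref{claim:layers}. The permutation
parts take $\Ot(s)$ time. The layers take $O(\log^2n)$ applications of
Proposition~\ref{prop:batch}(i).

(ii) By Claim~\ref{claim:home}, each $y$ stays in $H_y$ during both halves, so
the transfers are valid. Correctness follows by induction
and~\eqref{eq:prod}. The transferred segments have total length at most $2w$, so
the transfers cost $\Ot(wn^{\omega-2})$ by (i).

If $H$ has level $\ell$, then $X_{\subsetneq H}$ is the restriction to
$H\times H$ of the sum of the layers of $X$ of levels below $\ell$. The same
holds for $Y_{\subseteq H}$ with levels at most $\ell$. The factors $U'_H$ and
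$V_H$ have total size $O(w)$. Hence $O(\log^2n)$ applications of
Proposition~\ref{prop:batch}(i) evaluate~\eqref{eq:prod} in $\Ot(wn^{\omega-2})$
time. The recursion has depth $O(\log n)$, and the weights at any one depth sum
to at most $w$.
\end{proof}

\begin{theorem}
\label{thm:offline}
Given two ordered bases of $\F^n$ and a sequence of $T$ steps, the changes of the
pairing at all steps can be computed deterministically in
$\Ot(n^\omega+Tn^{\omega-2})$ time.
\end{theorem}
\begin{proof}
Cut the sequence into pieces of $n^2$ steps, the last possibly shorter. For each
piece, count the steps at each position and try all shifts, in $O(n^2)$ time. By
Proposition~\ref{prop:shift}, the best shift gives an average weight of
$O(\log n)$ per step. Obtain the initial segments from
Proposition~\ref{prop:init} and run the procedure of Section~\ref{sec:offline}.

Steps on different sides commute. Rewriting $\Sigma_1$ as two runs therefore
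changes neither the final orders nor the positions visited by any element. So the
transfers in stages 2 and 3 are valid, and they give segments in some frame for
the orders after $\Sigma_1$. This frame may differ from the one reached by
performing $\Sigma_1$ in its original order. That does no harm, since the
recursive call accepts any frame and all frames have the same pairing.
Correctness follows by induction.

By Proposition~\ref{prop:digest}, a call on a sequence of weight $w$ costs
$\Ot(wn^{\omega-2})$ apart from its two recursive calls. The depth is
$O(\log n)$, and the weights at any one depth sum to at most the weight of the
piece. Summing over the pieces gives the bound.
\end{proof}

\begin{theorem}
\label{thm:online}
For every shift, the data structure of Section~\ref{sec:online} maintains the
pairing correctly. It processes an online sequence of total weight $W$ in
$\Ot(n^\omega+Wt)$ time, where $t=\lceil n^{1/(4-\omega)}\rceil$. An edit with
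$d$ summands takes $\Ot((d+1)nt)$ additional time.
\end{theorem}
\begin{proof}
We first ignore edits. By induction, every stored segment is correct for its
checkpoint. Indeed, only a final part of the list of digests is ever discarded,
so the remaining checkpoints are unchanged. Requests are correct by
Proposition~\ref{prop:transfer}, and new digests by
Proposition~\ref{prop:digest}. The last checkpoint is a frame for the current
orders, so its pairing is the current pairing.

A single request for $(y,J)$ is transferred only across runs for which $J$ is
light. Each such transfer takes $\Ot(|J|+\lambda(J))=\Ot(t|J|)$ time by ordinary
matrix-vector multiplication. There are $O(\log n)$ runs, so the request costs
$\Ot(t|J|)$.

Now consider the creation of the digest and tables for a run of weight $w$.
Stage~1 costs $\Ot(wt)$ by Claim~\ref{claim:home}. Stage~2 costs
$\Ot(wn^{\omega-2})$. This is $\Ot(wt)$, because $(\omega-2)(4-\omega)\le1$.

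For stage~3, let $J$ be heavy for the new run, with load $\lambda>t|J|$. Finding
and reading the directly available segments takes
$\Ot(|J|^2)$ time. We have $|J|^2\le|J|n\le\lambda n/t\le\lambda t$, because
$t^2\ge n$. The batch is then transferred across the new run and across earlier
runs for which $J$ is light. In all of these runs the load of $J$ is at most
$\lambda$. By Proposition~\ref{prop:batch}(ii), the layers cost $\Ot(\lambda t)$.
The permutation parts cost $\Ot(|J|^2)$. So the table costs $\Ot(\lambda t)$. The
loads of the cells of one level sum to $O(w)$ by Claim~\ref{claim:layers}. Hence
stage~3 costs $\Ot(wt)$ as well.

Each step belongs to $O(\log n)$ epochs over time, so all epochs together cost
$\Ot(Wt)$. The restarts after the first cost $O(n^{\omega-2})=O(t)$ per step.
This proves the first bound.

Finally, consider an edit. Since $y$ has not moved since the restart, the
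elements $z_h$ precede it throughout the stored history. Imagine that the edit
had been made at checkpoint $0$. No subspace $A_i$ or $B_i$ would change at any
time, so the initial frame would remain a frame. A step reads only the annotation
of a moving element, and that element is never $y$. Thus all frames and all
matrices $\Gamma$ would be the same. The homes, loads, and heavy cells would also
be the same. The only change is~\eqref{eq:edit} at each checkpoint, and this is
the change that the procedure makes. It uses $O((d+1)\log n)$ requests of length
$n$ and overwrites $\Ot((d+1)n)$ entries.
\end{proof}

\section{Application to topological data analysis}
\label{sec:app}

We now return to filtrations. In each application the dimension $n$ is
$\Theta(m)$.

\subsection{Dynamic filtrations}

An \emph{insertion} places a new simplex at any position after its proper faces.
A \emph{deletion} removes any simplex that has no proper coface.

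\begin{theorem}
\label{thm:dynamic}
After $\Ot(m^\omega)$ preprocessing, the persistence pairs of a filtration can be
maintained explicitly and exactly, in all dimensions, under
\begin{enumerate}
\item transpositions, in $\Ot(m^{1/(4-\omega)})$ expected amortized time, and
\item insertions and deletions, in $\Ot(m^{1+1/(4-\omega)})$ amortized time.
\end{enumerate}
Here $m$ is the current number of simplices. Each operation may depend on all
earlier answers.
\end{theorem}
\begin{proof}
We work in phases. A phase that starts with $m$ simplices ends after
$\max(1,\lfloor m/2\rfloor)$ insertions and deletions. Let $\Lambda$ consist of
the simplices and that many spare names. Order side $A$ as in
Proposition~\ref{prop:sim}, with the vectors $(\sigma,0)$ of the spare names
last. Side $B$ consists of the vectors $(\partial\sigma_j,\sigma_j)$, then all
$(\tau,0)$ with $\tau\in\Lambda$, and then the vectors $(0,\sigma)$ of the spare
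names. Choose a random shift and apply Theorem~\ref{thm:online}. The cost of
starting the next phase is $\Ot(m^{\omega-1})=\Ot(mt)$ per insertion or deletion.

A transposition consists of two steps. The reported pairs do not depend on the
shift, so neither does the sequence of operations. By
Proposition~\ref{prop:shift}, the two steps have expected weight $O(\log m)$.
This gives the first bound.

To delete $\sigma$, move $(\sigma,0)$ on side $A$ and $(\partial\sigma,\sigma)$
on side $B$ behind the elements of the remaining simplices. To insert a simplex,
give it the first unused spare name $\sigma$ on side $B$. The element
$(0,\sigma)$ of $B$ has never moved, and all $(\tau,0)$ precede it. An edit
therefore turns it into $(\partial\sigma,\sigma)$. The edit has $O(\log m)$
summands, because all proper faces of the simplex are present. Then move this
element, and the element $(\sigma,0)$ of $A$, to their places.

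In both cases the hypotheses of Proposition~\ref{prop:sim} hold again afterwards.
By Proposition~\ref{prop:shift}, the steps have weight $O(m\log m)$ for every
shift. This gives the second bound.
\end{proof}

\subsection{Vineyards}

A function $f:K\to\mathbb{R}$ is \emph{monotone} if $f(\sigma)\le f(\tau)$
whenever $\sigma$ is a face of $\tau$. For monotone $f_0$ and $f_1$, the vineyard
of the straight-line homotopy is the family of persistence diagrams of
$f_s=(1-s)f_0+sf_1$, $0\le s\le1$. It is described by the initial pairs and by
their changes, together with the times at which these occur.

\begin{theorem}
\label{thm:vineyard}
Given a filtration with $m$ simplices and a sequence of $T$ transpositions, all
changes of the persistence pairs can be computed deterministically in
$\Ot(m^\omega+Tm^{\omega-2})$ time. In particular, the vineyard of a
straight-line homotopy can be computed in $\Ot(m^\omega)$ time.
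\end{theorem}
\begin{proof}
The first statement follows from Proposition~\ref{prop:sim} and
Theorem~\ref{thm:offline}. For the second, sweep the $m$ lines
$s\mapsto f_s(\sigma)$ over $0<s<1$, keeping identical lines in a fixed order
with faces first. Two lines cross at most once, and the line of a face never
crosses that of a coface. Simultaneous crossings are resolved into exchanges of
neighbors. This gives at most $\binom m2$ transpositions in $O(m^2\log m)$ time.
\end{proof}

\subsection{Barcodes along lines}

In a two-parameter filtration, each simplex $\sigma$ has a grade
$(x_\sigma,y_\sigma)\in\mathbb{R}^2$, and both coordinates are monotone. Its
restriction to the line $y=ax+b$ with $a>0$, parametrized by $y$, is the
filtration by
\[
f_{a,b}(\sigma)=\max(ax_\sigma+b,\ y_\sigma).
\]
Lesnick and Wright~\cite{LW15} precompute the pairs for all such lines by walking
through a line arrangement with vineyard updates. We keep their approach and
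replace the updates.

\begin{theorem}
A two-parameter filtration with $m$ simplices can be preprocessed
deterministically in $\Ot(m^{\omega+2})$ time so that the barcode along any line
of positive slope is returned in $O(m\log m)$ time.
\end{theorem}
\begin{proof}
Break ties in $f_{a,b}$ by a fixed order that sorts first by $x_\sigma+y_\sigma$
and then by dimension. Two simplices with comparable grades then always appear in
the same order. If instead $x_\sigma<x_\tau$ and $y_\sigma>y_\tau$, then $\sigma$
comes first when $y_\sigma<ax_\tau+b$, and $\tau$ comes first when
$y_\sigma>ax_\tau+b$. So each incomparable pair defines one line in the
$(a,b)$-plane, and the order is constant on each region of their arrangement in
the half-plane $a>0$.

Walk through all regions along a spanning tree of the dual graph. Crossing a line
defined by $\mu$ pairs inverts exactly those pairs. This takes $\mu$
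transpositions, which we find by keeping a queue of those pairs that are
currently adjacent. Each line has $O(m^2)$ edges, each edge is crossed at most
twice, and the multiplicities $\mu$ sum to at most $\binom m2$. Thus the walk has
$O(m^4)$ transpositions and is constructed in $\Ot(m^4)$ time.

Apply Theorem~\ref{thm:vineyard}, and record for each simplex the sorted list of
times at which its partner changes. For a query, find by planar point location a
region whose closure contains $(a,b)$. By continuity, the order of this region is
compatible with $f_{a,b}$. One binary search per simplex recovers its pairs.
\end{proof}

\section{Conclusions}

We showed that persistence pairs can be updated under a transposition in
sublinear amortized time, and that the vineyard of a straight-line homotopy can
be computed in $\Ot(m^\omega)$ time. Both results come from keeping only segments
of annotations and transferring them across whole runs of exchanges.

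The algorithm of~\cite{CEM06} keeps some advantages. Its bound is deterministic
and holds for each single update, and it maintains explicit representative
cycles. We maintain only the pairs explicitly, and we have not implemented our
algorithms. We do not know whether a deterministic online algorithm can achieve
sublinear worst-case time per transposition. We also prove no lower bounds, so
the best possible exponents remain open.

\appendix
\section{Missing proofs from Sections~\ref{sec:prelim} and~\ref{sec:ann}}
\label{app}

\paragraph{Proof of Proposition~\ref{prop:shift}.}
The positions $q$ and $q+1$ lie in different cells of level $v$ exactly when
$2^v$ divides $q$. So the step at $q$ has weight $2^{v+1}$, where $2^v$ is the
largest power of two dividing $q$. An original step at $p$ becomes the step at
$q=p+\theta<2N$. For $0\le v\le\log_2N$, the number $2^v$ divides $q$ with
probability $2^{-v}$. The expected weight is therefore at most
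\[
\sum_{v=0}^{\log_2N}2^{v+1}2^{-v}=2\log_2n .
\]
A monotone move uses each step position at most once. Each cell of positive level
is the window of exactly one step position, and these cells have total size
$n\log_2n$.
\hfill$\square$

\paragraph{Proof of Proposition~\ref{prop:init}.}
We use the Bruhat decomposition in the following form. Over any field, an
invertible $n\times n$ matrix can be factored deterministically in $O(n^\omega)$
operations as $LPU$, where $L$ is lower triangular, $P$ is a permutation matrix,
and $U$ is upper triangular~\cite{DPS17}.

Regard $A$ and $B$ as matrices whose columns are the elements in order. Applying
the factorization to $A^{-1}B$ with its rows reversed gives $A^{-1}B=U_1PU_2$,
with $U_1$ and $U_2$ invertible and upper triangular. Take the columns of $AU_1$
as the frame. Let $\nu_A$ be their order in $AU_1$, and let $\nu_B$ be their
order in $AU_1P=BU_2^{-1}$. Multiplication on the right by an invertible upper
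triangular matrix preserves the span of the first $i$ columns for every $i$, so
this is a frame. The annotation matrices are $U_1^{-1}$ for side $A$ and $U_2$
for side $B$. All products and inverses take $O(n^\omega)$ time.
\hfill$\square$

\end{document}
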